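# A short proof of the limit theorem for the silhouette of binary search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grübel proved that the centred integrated silhouette of a random binary search tree converges in distribution, in the uniform norm, to the unique fixed point of an explicit operator. We give a short, self-contained proof. Convergence holds almost surely and in mean square, and follows from two variance bounds and the identity $f(t)^2=2\int_0^t ff'$. Uniqueness follows from the law of large numbers.

## 1. The theorem

Insert independent uniform keys $\xi_1,\xi_2,\ldots\in(0,1)$ into an initially empty binary search tree, and let $T_n$ be the tree after $n$ insertions. Nodes are finite 0–1 words. For a word $u$, let $I_u\subseteq[0,1)$ be the half-open dyadic interval of numbers whose binary expansion begins with $u$. The *silhouette* and the *integrated silhouette* of a tree $T$ are

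$$X_T(s)=\sum_{u\in T}\mathbf 1_{I_u}(s),\qquad Y_T(t)=\int_0^tX_T(s)\,ds .$$

Thus $X_T(s)$ is the depth of the external node on the path $s\in[0,1)$.

Let $C_0$ be the space of continuous real functions on $[0,1]$ that vanish at $0$, with the supremum norm $\|\cdot\|$. Let $C_{00}$ be the subspace of functions that also vanish at $1$. Write $H_n=\sum_{j\le n}1/j$ and $\iota(t)=t$. For $f\in C_0$, put

$$Af(t)=\tfrac12f(2t\wedge1),\qquad Bf(t)=\tfrac12f\big((2t-1)^+\big),\qquad \phi(t)=\tfrac12\big(t\wedge(1-t)\big).$$

Let $\mathcal M$ be the set of laws of random pairs $(f,\eta)\in C_{00}\times\mathbb R$ with $E(\|f\|^2+\eta^2)<\infty$ and $E\eta=0$. For $\mu\in\mathcal M$, take independent $(f_1,\eta_1)\sim\mu$, $(f_2,\eta_2)\sim\mu$ and $\xi$ uniform on $(0,1)$. Define $\Psi(\mu)$ to be the law of

$$\Big(Af_1+Bf_2+(a-b)\phi,\ \frac{a+b}2\Big),\qquad a=\eta_1+1+\log\xi,\quad b=\eta_2+1+\log(1-\xi). \tag{1}$$

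**Theorem A** (Grübel [1, Theorem 8]). *The pairs*

$$Z_n=\big(Y_{T_n}-Y_{T_n}(1)\,\iota,\ \ Y_{T_n}(1)-H_n\big)$$

*converge in distribution in $C_{00}\times\mathbb R$. The limit law is the unique fixed point of $\Psi$ in $\mathcal M$.*

We merge the two coordinates. The map $(f,\eta)\mapsto f+\eta\iota$ is a linear homeomorphism from $C_{00}\times\mathbb R$ onto $C_0$. It sends $Z_n$ to

$$M_n=Y_{T_n}-H_n\iota .$$

Since $A\iota=\iota/2+\phi$ and $B\iota=\iota/2-\phi$, it sends the pair (1) to $A(f_1+a\iota)+B(f_2+b\iota)$. So the equation $\mu=\Psi(\mu)$ becomes

$$F\overset d=AF_1+BF_2+g_\xi,\qquad g_x=(1+\log x)A\iota+\big(1+\log(1-x)\big)B\iota, \tag{2}$$

where $F_1,F_2$ are copies of $F$, and $F_1,F_2,\xi$ are independent. The conditions defining $\mathcal M$ become $E\|F\|^2<\infty$ and $EF(1)=0$. Theorem A is therefore contained in the following statement.

**Theorem B.** *There is a random element $M$ of $C_0$, with $E\|M\|^2<\infty$ and $EM(1)=0$, such that:*

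1. *$\|M_n-M\|\to0$ almost surely and in $L^2$.*
2. *$M$ solves (2).*
3. *Every $C_0$-valued solution $F$ of (2) with $E|F(1)|<\infty$ and $EF(1)=0$ has the law of $M$.*

### Previous proofs

The original proof [1] first treats $M_n(1)$, using a martingale, a variance recursion and a contraction. It then derives a series representation and exponential moment bounds, and computes the finite-dimensional limits. Tightness comes from a recursive tail estimate for the modulus of continuity. Uniqueness comes from a second contraction, in a weighted Wasserstein metric.

The strongest earlier result I know is Grübel's later almost sure version [3]. It rests on the Doob–Martin boundary of the tree process, found by Evans, Grübel and Wakolbinger [4], and follows the method of [2]. In that method one builds a candidate limit from the limiting tree and shows that it is an integrable element of a function space. One then computes its conditional expectations given the finite trees and applies the convergence theorem for Banach-space-valued martingales.

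### What is new

The contribution is the proof in Section 2. Almost sure convergence itself is due to [3].

The key observation is that $M_{2n}-M_n$ is small in mean square at each point, while its derivative is bounded in mean square. One line of calculus then shows that it is uniformly small, and summing over dyadic blocks shows that $(M_n)$ is Cauchy.

This removes the tightness argument, the exponential moments, the computation of finite-dimensional limits and both contractions of [1]. It also avoids the boundary theory, the advance construction of the limit and the vector-valued convergence theorem of [3]. The only tools are Cauchy–Schwarz, Doob's $L^2$ inequality for real submartingales and the law of large numbers. No result of [1–4] is used.

Section 3 gives three by-products that are not needed for the theorem: the covariance of $M$, convergence in Hölder norms, and the exact order of the mean square error. To my knowledge the last two are new.

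Several ingredients are classical. Martingales for search trees go back to Régnier [5], and the martingale $M_n(1)$ appears in [1]. The Bernoulli increments along a fixed path come from the theory of records [6]. The quantity $Q_n$ below is the profile polynomial of [7] evaluated at $1/4$. The calculus inequality is the one-dimensional Agmon inequality. Pathwise splitting at the root is familiar from Quicksort [8], and iterating a fixed point equation is standard for smoothing transforms [9].

## 2. Proof of Theorem B

### Step 1. Halving intervals

Let $\mathcal F_n=\sigma(T_0,\dots,T_n)$. The $n$ external nodes of $T_{n-1}$ correspond to the $n$ gaps into which the first $n-1$ keys cut $(0,1)$. The rank of $\xi_n$ among the first $n$ keys is uniform and independent of the relative order of the earlier keys. So, given $\mathcal F_{n-1}$, the new node is uniform among these $n$ external nodes.

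The dyadic intervals of the external nodes partition $[0,1)$. Hence the $n$th insertion picks one of the $n$ current intervals uniformly at random, raises the silhouette by $1$ on it, and replaces it by its two halves. Call the chosen interval $J_n$ and its length $|J_n|$. Then

$$M_n(t)=\sum_{j=1}^n\int_0^t\Big(\mathbf 1_{J_j}(s)-\frac1j\Big)ds,\qquad P(s\in J_j\mid\mathcal F_{j-1})=\frac1j\quad(0\le s<1). \tag{3}$$

Let $Q_n$ be the sum of the squared lengths of the intervals after $n$ insertions. Then $Q_0=1$, and

$$Q_n=Q_{n-1}-\tfrac12|J_n|^2,\qquad E\big(|J_n|^2\mid\mathcal F_{n-1}\big)=Q_{n-1}/n .$$

Consequently

$$EQ_n=\prod_{j=1}^n\Big(1-\frac1{2j}\Big)\le e^{-H_n/2}\le(n+1)^{-1/2},\qquad E|J_n|^2\le n^{-3/2}. \tag{4}$$

### Step 2. Convergence

Fix $n\ge1$ and let $D=M_{2n}-M_n$. This function is piecewise linear, with $D(0)=0$. By (3), its value and right derivative at $s\in[0,1)$ are

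$$D(s)=\sum_{j=n+1}^{2n}\Big(|J_j\cap[0,s]|-\frac sj\Big),\qquad D'(s)=\sum_{j=n+1}^{2n}\Big(\mathbf 1_{J_j}(s)-\frac1j\Big).$$

Both are sums of martingale differences, again by (3). Their variances therefore add, and (4) gives

$$E\,D(s)^2\le\sum_{j=n+1}^{2n}E|J_j|^2\le n^{-1/2},\qquad E\,D'(s)^2\le\sum_{j=n+1}^{2n}\frac1j\le1 .$$

Since $D(t)^2=2\int_0^tDD'$, Cauchy–Schwarz yields

$$E\|M_{2n}-M_n\|^2\le2\int_0^1E|D(s)D'(s)|\,ds\le2n^{-1/4}. \tag{5}$$

The sequence $\|M_m-M_n\|$, $m\ge n$, is a real submartingale, because it is the supremum over rational $t$ of the submartingales $|M_m(t)-M_n(t)|$. By Doob's inequality and (5),

$$\Delta_n:=\max_{n\le m\le2n}\|M_m-M_n\|\qquad\text{satisfies}\qquad E\Delta_n^2\le8n^{-1/4}.$$

The $L^2$ norms of $\Delta_1,\Delta_2,\Delta_4,\ldots$ are thus summable, so $\sum_i\Delta_{2^i}$ converges almost surely and in $L^2$. Moreover,

$$\sup_{m\ge2^k}\|M_m-M_{2^k}\|\le\sum_{i\ge k}\Delta_{2^i}.$$

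Hence $(M_n)$ is Cauchy in $C_0$, almost surely and in $L^2$. Its limit $M$ satisfies $E\|M\|^2<\infty$ and $EM(1)=\lim EM_n(1)=0$. This proves part 1.

### Step 3. The limit solves the equation

Split $\xi_2,\xi_3,\ldots$ into the keys below $\xi_1$ and the keys above $\xi_1$. Both subsequences are almost surely infinite. Rescale each affinely to $(0,1)$. Given $\xi_1$ and the side on which each key falls, the rescaled keys are independent and uniform. So the two subsequences generate copies $(M^L_n)$ and $(M^R_n)$ of $(M_n)$, independent of each other and of $\xi_1$. Let $M^L$ and $M^R$ be their limits.

Let $L$ and $R$ be the left and right subtrees of $T_n$, with sizes $l$ and $r$. The definition of the silhouette gives $Y_{T_n}=\iota+AY_L+BY_R$. Since $\iota=A\iota+B\iota$, this reads

$$M_n=AM^L_l+BM^R_r+(1+H_l-H_n)A\iota+(1+H_r-H_n)B\iota .$$

By the law of large numbers, $l/n\to\xi_1$ and $r/n\to1-\xi_1$ almost surely. Hence $H_l-H_n\to\log\xi_1$ and $H_r-H_n\to\log(1-\xi_1)$. Letting $n\to\infty$ gives

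$$M=AM^L+BM^R+g_{\xi_1}\qquad\text{almost surely.}$$

This proves part 2.

### Step 4. Uniqueness

Let $F$ be as in part 3. Define random functions, in law, by $G_0=0$, $W_0=F$ and

$$G_{k+1}=AG_k+B\tilde G_k+g_\xi,\qquad W_{k+1}=AW_k+B\tilde W_k .$$

Here a tilde denotes a copy, and the variables on each right-hand side are independent. The law of $G_k$ does not depend on $F$. By (2), linearity and induction,

$$F\overset d=G_k+W_k,\qquad\text{with }G_k\text{ and }W_k\text{ independent.}$$

The function $W_k$ consists of $2^k$ independent copies $F_1,\dots,F_{2^k}$ of $F$, each shrunk by $2^{-k}$ in both coordinates and joined end to end. In particular, for a dyadic rational $t\in[0,1]$ and all large $k$,

$$W_k(t)=2^{-k}\sum_{j=1}^{t2^k}F_j(1).$$

By the law of large numbers, this tends to $0$ in probability. So, for any dyadic $t_1,\dots,t_d$, the law of $(F(t_1),\dots,F(t_d))$ is the weak limit of the laws of $(G_k(t_1),\dots,G_k(t_d))$. It is therefore the same for all solutions as in part 3, including $M$. These laws determine the law of a continuous function, so $F\overset d=M$.

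This proves Theorem B, and with it Theorem A. ∎

## 3. By-products

**Proposition 1 (covariance).** *For $s,t\in[0,1]$, with the sum taken over all words $u$,*

$$E\,M(s)M(t)=\sum_u|I_u\cap[0,s]|\,|I_u\cap[0,t]|-\frac{\pi^2}6\,st .$$

*In particular, $\operatorname{Var}M(1)=2-\pi^2/6>0$, so the limit is nondegenerate.*

*Proof.* By (3) and the orthogonality of martingale differences, the left side equals

$$\sum_{j\ge1}\Big(E\big[\,|J_j\cap[0,s]|\,|J_j\cap[0,t]|\,\big]-\frac{st}{j^2}\Big).$$

The sequence $Q_n$ decreases, so by (4) it tends to $0$ almost surely. If $u\notin T_n$, then $Q_n\ge|I_u|^2$. Hence, almost surely, every $I_u$ occurs exactly once among the $J_j$. ∎

The next result strengthens the Hölder continuity of the limit proved in [1, Theorem 9]. Write $[f]_\alpha=\sup_{s\ne t}|f(t)-f(s)|/|t-s|^\alpha$.

**Proposition 2 (Hölder convergence).** *For $0<\alpha<1$, we have $[M_n-M]_\alpha\to0$ almost surely and in $L^2$.*

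*Proof.* Choose $p\ge2$ with $\beta=1-1/p>\alpha$, and put $\theta=\alpha/\beta$. Let $D=M_{2n}-M_n$ and $N(s)=\sum_{j=n+1}^{2n}\mathbf 1_{J_j}(s)$. By (3),

$$Ee^{N(s)}=\prod_{j=n+1}^{2n}\Big(1+\frac{e-1}j\Big)\le e^{e-1}.$$

Since $|D'(s)|\le N(s)+1$, the moments $E|D'(s)|^p$ are bounded uniformly in $s$ and $n$. Hölder's inequality gives $[D]_\beta^p\le\int_0^1|D'|^p$, so $E[D]_\beta^2$ is bounded in $n$.

Now $[D]_\alpha\le(2\|D\|)^{1-\theta}[D]_\beta^\theta$. By Hölder's inequality and (5),

$$E[D]_\alpha^2=O\big(n^{-(1-\theta)/4}\big).$$

The argument following (5) now applies with $[\,\cdot\,]_\alpha$ in place of $\|\cdot\|$, since $[M_m-M_n]_\alpha$ is also a countable supremum of absolute values of martingales. ∎

The exponent in (5) is not optimal. Once the limit is known to exist, the argument of Step 3 gives the correct one.

**Proposition 3 (exact rate).** *As $n\to\infty$, $E\|M-M_n\|^2=\Theta(n^{-1/2})$.*

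*Proof.* By (4), $EQ_n=4^{-n}\binom{2n}n\sim(\pi n)^{-1/2}$. Also $\sum_{j>n}|J_j|^2=2Q_n$ almost surely. The lower bound follows from

$$E\big(M(1)-M_n(1)\big)^2=2EQ_n-\sum_{j>n}j^{-2}\sim2(\pi n)^{-1/2}.$$

For the upper bound, let $V_0,\dots,V_n$ be the lengths of the gaps cut out by the first $n$ keys, from left to right. Let $[t_i,t_i+\ell_i)$ be the dyadic intervals of the corresponding external nodes. Repeating Step 3 with these $n+1$ gaps in place of two gives

$$(M-M_n)(t_i+\ell_is)-(M-M_n)(t_i)=\ell_i\big(M^{(i)}(s)+(H_n+\log V_i)s\big),\qquad0\le s\le1 .$$

Here the $M^{(i)}$ are independent copies of $M$, independent of the first $n$ keys.

The gap lengths are independent of the relative order of the keys, and hence of $T_n$. So, in law, we may take $V_i=\varepsilon_i/\Gamma$, where $\Gamma=\sum_i\varepsilon_i$ and the $\varepsilon_i$ are independent standard exponentials, independent of $T_n$ and the $M^{(i)}$. With $\gamma$ denoting Euler's constant, the standard logarithmic moments of gamma variables are

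$$E\log\varepsilon_i=-\gamma,\qquad E\log\Gamma=H_n-\gamma,\qquad\operatorname{Var}\log\Gamma=\sum_{j>n}j^{-2}\le\frac1n .$$

The functions $F_i=M^{(i)}+(\gamma+\log\varepsilon_i)\iota$ are i.i.d. and independent of $T_n$, with $EF_i(1)=0$ and $c:=E\|F_i\|^2<\infty$. Adding the increments from left to right gives

$$\|M-M_n\|\le\max_k\Big|\sum_{i<k}\ell_iF_i(1)\Big|+\max_i\ell_i\|F_i\|+|\log\Gamma-E\log\Gamma| .$$

Recall that $\sum_i\ell_i^2=Q_n$. Given $T_n$, the three terms on the right have second moments at most $4cQ_n$ (by Doob's inequality), $cQ_n$ and $1/n$. The upper bound now follows from (4). ∎
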